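\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
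\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Lie bialgebra structures on Kac--Moody algebras]{Classification of Lie bialgebra structures on Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pop and Stolin classified the quasi-trigonometric solutions of the classical Yang--Baxter equation. These are the classical twists of the standard cobracket on a parabolic subalgebra of a loop algebra. We classify the classical twists for every parabolic subalgebra of every symmetrizable Kac--Moody algebra, over any field of characteristic zero, with unique normal forms. We then describe all Lie bialgebra structures on an indecomposable infinite-dimensional Kac--Moody algebra, symmetrizable or not. Up to a central term, each of them is either triangular or a multiple of a Belavin--Drinfeld twist of the standard structure.
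\end{abstract}
\maketitle

\section{Introduction}

This paper carries the Belavin--Drinfeld classification of Lie bialgebra structures from simple Lie algebras over to Kac--Moody algebras. The ground field $k$ is any field of characteristic zero, and cobrackets take values in the algebraic exterior square.

Let $\fg$ be a Lie algebra. For a tensor $t$ put $\partial t(x)=[x\otimes1+1\otimes x,t]$. A \textit{classical twist} of a Lie cobracket $\delta$ is an element $t\in\Lambda^2\fg$ satisfying
\begin{equation}\label{twist}
\CYB(t)-\Alt(\delta\otimes\id)(t)=0,
\end{equation}
where $\CYB(t)=[t^{12},t^{13}]+[t^{12},t^{23}]+[t^{13},t^{23}]$ and $\Alt$ is the sum over cyclic permutations. In that case $\delta+\partial t$ is again a Lie cobracket.

The Kac--Moody algebra $\fg=\fg(A)$ of a symmetrizable generalized Cartan matrix $A$ has a standard cobracket $\delta_0$, which restricts to every standard parabolic subalgebra. What is known about its twists depends on the type of $A$.
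\vspace{0.3cm}

\textbf{Case 1.} $A$ is of finite type. Belavin and Drinfeld \cite{BD2} showed that every Lie bialgebra structure on a complex simple Lie algebra is triangular or proportional to a twist of $\delta_0$, and they listed the twists. Over other fields the problem is governed by Galois cohomology \cite{KKPS,PiS}.
\vspace{0.3cm}

\textbf{Case 2.} $A$ is of affine type. Let $\mathring\fg$ be a complex simple Lie algebra. The twists of the standard structure on $\mathring\fg[u]$ correspond to the \textit{quasi-trigonometric solutions} of the classical Yang--Baxter equation (CYBE). These were classified in part in \cite{KPSST} and in general by Pop and Stolin \cite{PS}, by means of maximal orders \cite{S} and Delorme's theorem on Manin triples \cite{Del}.

The strongest result known to us is due to Abedin and Maximov \cite{AM}. They classified the twists for all complex loop algebras, twisted or not, and for their parabolic subalgebras. Their proof uses the algebraic geometry of \cite{AB} to reduce the question to the classification of trigonometric solutions \cite{BD1}.
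\vspace{0.3cm}

\textbf{Case 3.} $A$ is of indefinite type. The formula of Belavin and Drinfeld still produces $r$-matrices \cite{ES}, and twists still correspond to Lagrangian subalgebras \cite{AB}. We know of no classification. The methods of Case 2 need a spectral parameter, and here there is none.
\vspace{0.3cm}

Our aim is to treat all three cases at once, and then to drop the assumption that the cobracket is a twist of $\delta_0$. Let $\fc$ be the centre of $\fg$ and $G$ the adjoint Kac--Moody group. Let $\fp_J^+$ and $P_J$ be the parabolic subalgebra and subgroup attached to a set $J$ of vertices of the Dynkin diagram. Belavin--Drinfeld data $\cB=(\Gamma_1,\Gamma_2,\tau,s)$ and the tensors $t_\cB$ are introduced in Definition \ref{BD}. In these data $\Gamma_1$ and $\Gamma_2$ must be of finite type.

\begin{thm}\label{intro}
\textup{(i)} Let $A$ be symmetrizable and $J$ arbitrary. The tensors $t_\cB$ with $\Gamma_1\subseteq J$ are classical twists of $(\fp_J^+,\delta_0)$, and every classical twist of $(\fp_J^+,\delta_0)$ is $P_J$-conjugate to exactly one of them.

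\textup{(ii)} Let $A$ be indecomposable, not of finite type, and not necessarily symmetrizable. Every Lie bialgebra structure on $\fg$ either induces a triangular structure on $\fg/\fc$, or is $G$-conjugate to
\[c\,(\delta_0+\partial t_\cB)+\phi,\qquad c\in k^\times,\quad \phi:\fg/[\fg,\fg]\to\Lambda^2\fc .\]
The second alternative occurs only for symmetrizable $A$.
\end{thm}

Part (i) is Theorem \ref{main}. Theorem \ref{all} is a precise form of part (ii), including uniqueness and the condition on $\phi$. The term $\phi$ is absent when $A$ is affine or invertible. As in finite type, triangular structures are described only by finite-dimensional quasi-Frobenius subalgebras, and we do not attempt to list those.

The proofs use neither \cite{Del} nor the classifications in \cite{BD1,BD2}. They rest on two new statements. The first is a conjugacy theorem for coisotropic orders (Theorem \ref{orders}), which replaces the theory of maximal orders. The second is the computation of $H^1(\fg,\Lambda^2\fg)$ (Theorem \ref{H1}), which replaces Whitehead's lemma.

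Several other ingredients are borrowed. The use of generalized eigenspaces in Theorem \ref{main} is the argument of Belavin and Drinfeld \cite{BD2}. The shape of the Lagrangian subalgebras in Lemma \ref{goursat} is the one known in finite dimensions, see \cite{Del}. The trace formula \eqref{cocycle} is the known fact that $2\rho$ is a semi-infinite character, see \cite{Soe}.

In the last section we return to quasi-trigonometric solutions and classify them over $k$. An invariant in $k^\times/(k^\times)^d$ appears which is invisible over $\mathbb C$. We work it out for $o(5)$.

\section{Coisotropic orders in Kac--Moody algebras}

Let $A=(a_{ij})_{i,j\in I}$ and let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be defined as in \cite{Kac}, with generators $e_i,f_i$, simple roots $\alpha_i$, coroots $\alpha_i^\vee$ and root system $\Delta$. Put $\fb_\pm=\fh\oplus\fn_\pm$ and $\fg'=[\fg,\fg]$. The centre $\fc$ lies in $\fh\cap\fg'$, and its dimension is the corank of $A$. We write $\fg=\bigoplus_n\fg_n$ for the grading by height.

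For $J\subseteq I$, let $\fs_J$ be generated by the $e_j,f_j$ with $j\in J$, and put $\fl_J=\fh+\fs_J$. Let $\fu_J^+$ (resp.\ $\fu_J^-$) be the ideal of $\fn_+$ (resp.\ $\fn_-$) generated by the $e_j$ (resp.\ $f_j$) with $j\notin J$. Put $\fp_J^\pm=\fl_J\oplus\fu_J^\pm$. The set $J$ is \textit{of finite type} if $\dim\fs_J<\infty$. In that case $\fs_J$ is semisimple and $\fl_J=\fs_J\oplus\fz_J$, where $\fz_J$ is the centre of $\fl_J$.

In this section and the next one $A$ is symmetrizable. We fix a nondegenerate invariant symmetric form $(\,,)$ for which all $(\alpha_i,\alpha_i)$ are positive rational numbers, and we identify $\fh^*$ with $\fh$. Then $\fc$ and $\fg'$ are orthogonal complements of each other, and so are $\fp_J^\pm$ and $\fu_J^\pm$. Choose $\rho\in\fh$ with $(\rho,\alpha_i^\vee)=1$ for all $i$.

The torus $H=\mathrm{Hom}(\mathbb Z\Delta,k^\times)$ acts on $\fg$ by rescaling the root spaces. Let $U_+$ (resp.\ $U_-$) be generated by the automorphisms $\exp\ad x$, where $x\in\fg_\alpha$ and $\alpha$ is a positive (resp.\ negative) real root. Put $B_\pm=HU_\pm$ and $G=\langle B_+,B_-\rangle$. The group $G$ preserves the form and acts trivially on $\fc$ and on $\fg/\fg'$. Each element $w$ of the Weyl group has a representative $\dot w\in G$.

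We use the following standard facts \cite{PK,Mar}. For any signs $\epsilon,\epsilon'$ one has $G=\bigcup_wB_\epsilon\dot wB_{\epsilon'}$ (Bruhat and Birkhoff decompositions). Also $B_+\cap B_-=H$. The union $P_J$ of the sets $B_+\dot wB_+$, with $w$ in the group generated by the simple reflections $s_j$, $j\in J$, is a subgroup preserving $\fp_J^+$. The Chevalley involution turns each statement below into one with the opposite sign.

\begin{lem}\label{group}
\textup{(i)} If $g\in G$ and $g\fn_+\subseteq\fp_J^+$, then $g\in P_J$.

\textup{(ii)} If $g,g'\in G$ and $g\fb_++g'\fb_-=\fg$, then $gB_+\cap g'B_-\neq\emptyset$.

\textup{(iii)} For $m\ge1$ and $x\in\fg_m$ there is $u\in U_+$ such that $u-1-\ad x$ raises the height by more than $m$.
\end{lem}
\begin{proof}
(i) By the Bruhat decomposition we may take $g=\dot w$. If $w\ne1$, choose $j$ with $w^{-1}\alpha_j<0$. Then $f_j\in\dot w\fn_+$, so $j\in J$. Replace $w$ by $s_jw$ and use induction on the length.

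(ii) Write $g^{-1}g'\in B_+\dot wB_-$. Then $\fb_++\dot w\fb_-=\fg$, which forces $w=1$.

(iii) The elements $x\in\fg_m$ for which $u$ exists are closed under addition. For $m=1$ they include all multiples of the $e_i$. If $u$ serves for $x$, then the group commutator of $\exp\ad e_i$ and $u$ serves for $[e_i,x]$. The claim follows by induction on $m$.
\end{proof}

\begin{defn}
A (positive) \textit{lattice} is a subspace $V$ with $\fg_{\ge N}\subseteq V\subseteq\fg_{>-N}$ for some $N\geq1$. An \textit{order} is a lattice which is a subalgebra. An order $\fo$ is \textit{coisotropic} if $\fo^\perp\subseteq\fo$. It is \textit{standard of type $J$} if $J$ is of finite type and $\fs_J+\fu_J^+\subseteq\fo\subseteq\fp_J^+$. Negative lattices and orders are defined symmetrically.
\end{defn}

Finitely many lattices can be viewed as subspaces of one finite-dimensional quadratic space $\fg_{>-N}/\fg_{\ge N}$. Hence $(V\cap V')^\perp=V^\perp+V'^\perp$.

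The group $G$ permutes the lattices. Indeed, the $\alpha_i$-strings of roots are finite, so $\fg_{\ge N}$ contains an $\fs_{\{i\}}$-submodule which contains some $\fg_{\ge N'}$. This shows that $g\fg_{\ge N}\supseteq\fg_{\ge N'}$ for the generators $g$ of $G$, and the upper bound follows by taking orthogonal complements.

Order the group $\mathbb Z\Delta$ first by height and then lexicographically. For a subspace $V$, let $\gr V=\bigoplus_\alpha\gr_\alpha V$ be spanned by the lowest weight components of its elements. We have $[\gr V,\gr V']\subseteq\gr[V,V']$, and $\gr(uV)=\gr V$ for $u\in U_+$. If $V$ is a lattice, then $\gr(V^\perp)=(\gr V)^\perp$, since one inclusion is clear and the dimensions modulo $\fg_{\ge N}$ agree.

\begin{lem}\label{modular}
Let $\fo$ be an order and put
\[\mu=2\rho+\sum_{\alpha\neq0}\bigl(\dim\gr_\alpha\fo-\dim(\fn_+)_\alpha\bigr)\alpha .\]
There is $z\in\mu+\fn_+$ such that $[z,\fo]\subseteq\fo^\perp$.
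\end{lem}
\begin{proof}
Let $\pi$ be the projection onto $\fb_+$ along $\fn_-$. Each operator $[\pi,\ad y]$ has finite rank. We first check that
\begin{equation}\label{cocycle}
\tr\bigl(\ad x\circ[\pi,\ad y]\bigr)=-2(\rho,[x,y]).
\end{equation}
Both sides are bilinear forms $\omega$ satisfying $\omega(x,[y,y'])=\omega([y',x],y)+\omega([x,y],y')$. So the elements $y$ for which \eqref{cocycle} holds for all $x$ form a subalgebra. For $y\in\fh$ both sides vanish. The operator $[\pi,\ad e_i]$ sends $f_i$ to $\alpha_i^\vee$ and kills the other weight spaces. The operator $[\pi,\ad f_i]$ sends $h\in\fh$ to $-\alpha_i(h)f_i$ and kills the root spaces. This gives \eqref{cocycle} for $y=e_i$ and $y=f_i$, hence for all $y$.

Let $\fg_{\ge N}\subseteq\fo\subseteq\fg_{>-N}$. Choose a projection $p$ onto $\fo$ which kills $\fg_{\le-N}$ and preserves $\bigoplus_{|n|<N}\fg_n$. Then $p-\pi$ has finite rank, and we put
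\[\psi(x)=2(\rho,x)+\tr\bigl((p-\pi)\ad x\bigr).\]
This functional vanishes on $\fg_n$ for $|n|\ge2N$, so $\psi=(z_0,\cdot)$ for some $z_0\in\fg$.

For $x,y\in\fo$, the operator $\ad x\circ[p,\ad y]$ kills $\fo$ and has image in $\fo$, so its trace is zero. By \eqref{cocycle} this trace equals $-\psi([x,y])$. Thus $\psi([\fo,\fo])=0$.

For $x\in\fo\cap\fb_+$, the trace of $(p-\pi)\ad x$ is the difference of the traces of $\ad x$ on $\fo/\fg_{\ge N}$ and on $\fb_+/\fg_{\ge N}$. Computing them on the associated graded spaces gives $\psi(x)=(\mu,x)$. Hence
\[z_0-\mu\in(\fo\cap\fb_+)^\perp=\fo^\perp+\fn_+ ,\]
and there is $z\in\mu+\fn_+$ with $(z,\cdot)=\psi$ on $\fo$. Finally, $([z,x],y)=\psi([x,y])=0$ for $x,y\in\fo$.
\end{proof}

\begin{thm}\label{orders}
Every coisotropic order is $G$-conjugate to a standard one. A coisotropic order containing $\fn_+$ is itself standard.
\end{thm}
\begin{proof}
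Let $\fo$ be a coisotropic order. Then $\fq=\gr\fo$ is an $\fh$-stable coisotropic order, so for each real root $\alpha$ it contains $\fg_\alpha$ or $\fg_{-\alpha}$. Only finitely many positive real root spaces are missing from $\fq$. If $e_i\notin\fq$, then $f_i\in\fq$, and passing to $\dot s_i\fq$ lowers their number by one. Hence $\fq'=\dot w^{-1}\fq$ contains $\fn_+$ for some $w$.

Let $J=\{j:f_j\in\fq'\}$. Then $\fs_J\subseteq\fq'$, so $J$ is of finite type. The space $\fq'^\perp$ is $\fn_+$-stable and contains $e_j$ for $j\notin J$. So it contains $\fu_J^+$, and $\fq'\subseteq\fp_J^+$. Thus $\fq'$ is standard of type $J$.

Let $2\rho_J$ be the sum of the positive roots of $\fs_J$. The sum of the positive roots $\alpha$ with $w^{-1}\alpha<0$ is $\rho-w\rho$. Therefore the element $\mu$ of Lemma \ref{modular} is
\[\mu=w(2\rho-2\rho_J).\]
The number $(2\rho-2\rho_J,\alpha_j)$ is zero for $j\in J$ and positive for $j\notin J$. So $\dot w\fl_J$ is the centralizer of $\mu$, and $\dot w\fp_J^+$ is the sum of the eigenspaces of $\ad\mu$ with eigenvalue $\ge0$.

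The element $z\in\mu+\fn_+$ of Lemma \ref{modular} normalizes $\fo$, because $\fo^\perp\subseteq\fo$. Let $\fg_{\ge N}\subseteq\fo\subseteq\fg_{>-N}$. By Lemma \ref{group}(iii) we can remove, one height after another, the components of $z$ which do not commute with $\mu$. This gives $u\in U_+$ with
\[uz\in\mu+x+\fg_{\ge2N},\qquad x\in\fn_+,\quad[\mu,x]=0 .\]
On $\fg_{>-N}/\fg_{\ge N}$ the operator $\ad\mu$ is the semisimple part of $\ad(uz)$. Hence $u\fo$ is stable under $\ad\mu$.

Since $\gr(u\fo)=\fq\subseteq\dot w\fp_J^+$, the eigenvalues of $\ad\mu$ on $u\fo$ are nonnegative. So $u\fo\subseteq\dot w\fp_J^+$, and therefore $u\fo\supseteq(u\fo)^\perp\supseteq\dot w\fu_J^+$.

Put $\fm=u\fo\cap\dot w\fl_J$. Then $\gr\fm\supseteq\dot w\fs_J$, so $\gr[\fm,\fm]\supseteq\dot w\fs_J$. As $[\fm,\fm]\subseteq\dot w\fs_J$, a comparison of dimensions gives $[\fm,\fm]=\dot w\fs_J$. Thus $\dot w^{-1}u\fo$ is standard.

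If $\fo\supseteq\fn_+$, we may take $w=1$. Then $\fo$ is standard, because $U_+$ preserves $\fs_J+\fu_J^+$ and $\fp_J^+$.
\end{proof}

\section{Lagrangian subalgebras associated with classical twists}

We identify $a\otimes b$ with the operator $x\mapsto(b,x)a$. The standard $r$-matrix $r_0$ is the infinite tensor whose operator $R_0$ equals $1$ on $\fn_+$, $\frac12$ on $\fh$ and $0$ on $\fn_-$. The cobracket $\delta_0=\partial r_0$ vanishes on $\fh$ and sends $e_i$, $f_i$ to multiples of $e_i\wedge\alpha_i$, $f_i\wedge\alpha_i$. In particular it takes values in $\Lambda^2\fg'$.

For $t\in\Lambda^2\fg$ let $R=R_t$ be the operator of $r_0+t$. It satisfies $R+R^*=1$ and agrees with $R_0$ on $\fg_n$ for large $|n|$. Put
\[[x,y]_R=[Rx,y]+[x,Ry]-[x,y],\qquad\Theta_t(x,y)=[Rx,Ry]-R[x,y]_R .\]
Expanding $\CYB(r_0+t)$ gives
\begin{equation}\label{theta}
\bigl(\CYB(t)-\Alt(\delta_0\otimes\id)(t),\;x\otimes y\otimes z\bigr)=(x,\Theta_t(y,z)).
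\end{equation}

Equip $\fg\times\fg$ with the form $Q((a,b),(a',b'))=(a,a')-(b,b')$. For $x\in\fg$ put $\hat x=(Rx,(R-1)x)$, and let $W_t=\{\hat x:x\in\fg\}$. This is a Lagrangian subspace complementary to the diagonal. A pair $(a,b)$ lies in $W_t$ if and only if $R(a-b)=a$. Moreover
\begin{equation}\label{bracket}
[\hat x,\hat y]=\widehat{[x,y]_R}+\bigl(\Theta_t(x,y),\Theta_t(x,y)\bigr).
\end{equation}
We recover the usual dictionary (cf.\ \cite{AB,AM}): $t$ is a classical twist of $\delta_0$ if and only if $\Theta_t=0$, if and only if $W_t$ is a subalgebra.

The group $G$ acts on $\Lambda^2\fg$ by $g\cdot t=(g\otimes g)(r_0+t)-r_0$, that is, $R_{g\cdot t}=gR_tg^{-1}$. The tensor $g\cdot t$ is finite, because $H$ commutes with $R_0$, while $\exp\ad(\lambda e_i)$ and $\exp\ad(\lambda f_i)$ change $R_0$ only on $\fl_{\{i\}}$. This action permutes the twists and corresponds to conjugation of the cobrackets $\delta_0+\partial t$.

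We have $t\in\Lambda^2\fp_J^+$ if and only if $R_t=1$ on $\fu_J^+$, and then $\im R_t\subseteq\fp_J^+$. In particular $P_J$ acts on the twists of $(\fp_J^+,\delta_0)$.

Let $\Gamma_1,\Gamma_2\subseteq I$ be of finite type and let $\vartheta:\fs_{\Gamma_1}\to\fs_{\Gamma_2}$ be an isometric isomorphism of Lie algebras. Define
\[V_\vartheta=(\fu_{\Gamma_1}^+\times\fu_{\Gamma_2}^-)\oplus\{(a,\vartheta a):a\in\fs_{\Gamma_1}\}.\]
Then $V_\vartheta^\perp=V_\vartheta\oplus(\fz_{\Gamma_1}\times\fz_{\Gamma_2})$, so $[V_\vartheta^\perp,V_\vartheta^\perp]\subseteq V_\vartheta$. Consequently,
\begin{equation}\label{sandwich}
\text{every Lagrangian subspace containing $V_\vartheta$ is a subalgebra.}
\end{equation}

\begin{lem}\label{goursat}
Let $M\subseteq\fg\times\fg$ be a subspace with $[M,M]\subseteq M^\perp\subseteq M$. Assume that its projections $\fo_1,\fo_2$ are a positive and a negative lattice. Then they are coisotropic orders. If they are standard, then $[M,M]=V_\vartheta$ for some $\vartheta$. In general $[M,M]$ is $(G\times G)$-conjugate to some $V_\vartheta$.
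\end{lem}
\begin{proof}
We have $\fo_1^\perp\times\fo_2^\perp\subseteq M^\perp\subseteq M$, which gives the first claim. By Theorem \ref{orders} it remains to treat standard orders, say of types $\Gamma_1,\Gamma_2$. Then
\[M=(\fu_{\Gamma_1}^+\times\fu_{\Gamma_2}^-)\oplus M_0,\qquad M_0=M\cap(\fl_{\Gamma_1}\times\fl_{\Gamma_2}).\]
The subalgebra $[M_0,M_0]\subseteq\fs_{\Gamma_1}\times\fs_{\Gamma_2}$ is isotropic and projects onto both factors. So it meets each factor trivially, and it is the graph of an isometric isomorphism $\vartheta$.

No $\alpha_j$ vanishes on $\fo_1\cap\fh$. Otherwise $\alpha_j$ would lie in the isotropic space $\fo_1^\perp$, whereas $(\alpha_j,\alpha_j)\ne0$. Hence $[\fo_1,\fu_{\Gamma_1}^+]$ is an ideal of $\fn_+$ containing the $e_j$ with $j\notin\Gamma_1$, and so it equals $\fu_{\Gamma_1}^+$. The same holds for $\fo_2$. Thus $[M,M]=V_\vartheta$.
\end{proof}

\begin{defn}\label{BD}
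A \textit{Belavin--Drinfeld triple} consists of subsets $\Gamma_1,\Gamma_2\subseteq I$ of finite type and a bijection $\tau:\Gamma_1\to\Gamma_2$ such that

(1) $(\alpha_{\tau i},\alpha_{\tau j})=(\alpha_i,\alpha_j)$ for $i,j\in\Gamma_1$;

(2) $\tau$ has no cycles, i.e.\ for each $i\in\Gamma_1$ some $\tau^m i$ lies outside $\Gamma_1$.

\noindent \textit{Belavin--Drinfeld data} $\cB=(\Gamma_1,\Gamma_2,\tau,s)$ consist of such a triple and an element $s\in\Lambda^2\fh$ whose operator $S$ satisfies
\begin{equation}\label{cartan}
S(\alpha_i-\alpha_{\tau i})=\tfrac12(\alpha_i+\alpha_{\tau i}),\qquad i\in\Gamma_1 .
\end{equation}
Let $\vartheta_\tau:\fs_{\Gamma_1}\to\fs_{\Gamma_2}$ be given by $e_i\mapsto e_{\tau i}$, $f_i\mapsto f_{\tau i}$. Let $\vartheta_+$ be the nilpotent operator on $\fn_+$ which equals $\vartheta_\tau$ on $\fn_+\cap\fs_{\Gamma_1}$ and $0$ on $\fu_{\Gamma_1}^+$. For each positive root $\beta$ of $\fs_{\Gamma_1}$ choose $x_\beta\in\fg_\beta$ and $y_\beta\in\fg_{-\beta}$ with $(x_\beta,y_\beta)=1$. Writing $a\wedge b=a\otimes b-b\otimes a$, put
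\begin{equation}\label{tB}
t_\cB=s+\sum_\beta\sum_{m\ge1}\vartheta_+^m(x_\beta)\wedge y_\beta .
\end{equation}
\end{defn}

\begin{rem}
By (2) the vectors $\alpha_i-\alpha_{\tau i}$ are linearly independent. By (1) the matrix $(\alpha_i+\alpha_{\tau i},\alpha_j-\alpha_{\tau j})$ is skew-symmetric. So for every triple the solutions $s$ of \eqref{cartan} form a nonempty affine space, of dimension $\binom{\dim\fh-|\Gamma_1|}{2}$.
\end{rem}

\begin{lem}\label{normal}
Fix a Belavin--Drinfeld triple. For $t\in\Lambda^2\fg$, one has $V_{\vartheta_\tau}\subseteq W_t$ if and only if $t=t_\cB$ for some $s$ satisfying \eqref{cartan}. In particular each $t_\cB$ is a classical twist.
\end{lem}
\begin{proof}
The adjoint $\vartheta_-$ of $\vartheta_+$ equals $\vartheta_\tau^{-1}$ on $\fn_-\cap\fs_{\Gamma_2}$ and $0$ on $\fu_{\Gamma_2}^-$. The space $V_{\vartheta_\tau}$ is spanned by the pairs $(a,\vartheta_+a)$ with $a\in\fn_+$, the pairs $(\vartheta_-b,b)$ with $b\in\fn_-$, and the pairs $(\alpha_i,\alpha_{\tau i})$ with $i\in\Gamma_1$. So it lies in $W_t$ if and only if
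\begin{equation}\label{operator}
R|_{\fn_+}=\sum_{m\ge0}\vartheta_+^m,\qquad R|_{\fn_-}=-\sum_{m\ge1}\vartheta_-^m,\qquad R(\alpha_i-\alpha_{\tau i})=\alpha_i .
\end{equation}
If these hold, then $R^*=1-R$ preserves $\fn_+\oplus\fn_-$, so $R$ preserves $\fh$. Writing $R|_\fh=\frac12+S$, we see that \eqref{operator} is equivalent to \eqref{cartan} and \eqref{tB}. The last claim follows from \eqref{sandwich}.
\end{proof}

We can now classify the twists.

\begin{thm}\label{main}
Let $A$ be symmetrizable and $J\subseteq I$. The map $\cB\mapsto t_\cB$ induces a bijection from the set of Belavin--Drinfeld data with $\Gamma_1\subseteq J$ onto the set of $P_J$-orbits of classical twists of $(\fp_J^+,\delta_0)$. The stabilizer of $t_\cB$ in $G$ is
\[\{\chi\in H:\chi(\alpha_i)=\chi(\alpha_{\tau i})\text{ for all }i\in\Gamma_1\}.\]
\end{thm}
\begin{proof}
We treat $J=I$ first. Let $t$ be a twist, $R=R_t$ and $W=W_t$.

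\textit{Step 1. Two coisotropic orders.} The operator $R(R-1)$ has finite rank, so $R$ satisfies a polynomial equation. Hence $\fg=\fg^{(0)}\oplus\fm\oplus\fg^{(1)}$, where $\fg^{(0)}$ and $\fg^{(1)}$ are the generalized eigenspaces for $0$ and $1$, and $\fm$ is a finite-dimensional invariant subspace on which $R(R-1)$ is invertible. For large $n$ put
\[\fo^+=\im R^n=\fm\oplus\fg^{(1)},\qquad\fo^-=\im(R-1)^n=\fm\oplus\fg^{(0)}.\]
Since $(R-1)x\in\im R^j$ if and only if $x\in\im R^j$, we have
\begin{equation}\label{iterate}
\im R^{j+1}=\{a:(a,b)\in W\text{ for some }b\in\im R^j\}.
\end{equation}
By induction all $\im R^j$ are subalgebras. For $j\ge1$ they are lattices. Also $(\fo^+)^\perp=\ker(1-R)^n=\fg^{(1)}$. So $\fo^+$ is a coisotropic order. In the same way $\fo^-$ is a negative coisotropic order.

\textit{Step 2. Standard position.} The intersection $\fm=\fo^+\cap\fo^-$ is a subalgebra. The subalgebra $W\cap(\fm\times\fm)$ is the graph of an automorphism of $\fm$. This automorphism fixes no nonzero vector, because $W$ meets the diagonal trivially.

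By Theorem \ref{orders}, $\fo^+$ is conjugate to a standard order of some type $K$. The derived algebra of $\fm\cong\fo^+/(\fo^+)^\perp$ is then isomorphic to $\fs_K$. But every automorphism of a nonzero semisimple Lie algebra has the eigenvalue $1$. Indeed, over $\bar k$ it preserves a Borel subalgebra \cite[Theorem 7.2]{St}, and it permutes the simple coroots in the abelianization of that subalgebra. Hence $K=\emptyset$. The same applies to $\fo^-$.

Since $\fo^++\fo^-=\fg$, Lemma \ref{group}(ii) allows us to conjugate $t$ so that
\[\fn_\pm\subseteq\fo^\pm\subseteq\fb_\pm .\]

\textit{Step 3. The triple.} The projections $\im R$ and $\im(R-1)$ of $W$ now contain $\fn_+$ and $\fn_-$. By Theorem \ref{orders} and Lemma \ref{goursat} they are standard, and $V_\vartheta\subseteq W$ for some $\vartheta:\fs_{\Gamma_1}\to\fs_{\Gamma_2}$.

Let $b\in\fn_+\cap\fs_{\Gamma_2}$. Then $(\vartheta^{-1}b,b)\in W$, so $\vartheta^{-1}b\in\fo^+\subseteq\fb_+$ by \eqref{iterate}. Being a nilpotent element of $\fs_{\Gamma_1}$, it lies in $\fn_+$. By dimension, $\vartheta$ maps $\fn_+\cap\fs_{\Gamma_1}$ onto $\fn_+\cap\fs_{\Gamma_2}$. The same argument with $\fo^-$ gives the corresponding statement for $\fn_-$. Therefore
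\[\vartheta e_i=\lambda_ie_{\tau i},\qquad\vartheta f_i=\lambda_i^{-1}f_{\tau i},\qquad\lambda_i\in k^\times,\]
where $\tau:\Gamma_1\to\Gamma_2$ is a bijection satisfying condition (1) of Definition \ref{BD}.

If $\tau$ had a cycle $C$, then $h=\sum_{i\in C}\alpha_i^\vee$ would give a nonzero element $(h,h)$ of $W$. So (2) holds too. Because there are no cycles, we can choose $\chi\in H$ with $\chi(\alpha_i)=\lambda_i\chi(\alpha_{\tau i})$ for all $i\in\Gamma_1$. After conjugation by $\chi$ we have $\vartheta=\vartheta_\tau$, and Lemma \ref{normal} gives $t=t_\cB$.

\textit{Step 4. Uniqueness.} By \eqref{operator}, the operator $R_{t_\cB}$ is unipotent on $\fn_+$, nilpotent on $\fn_-$, and preserves $\fh$. So its orders $\fo^\pm$ lie between $\fn_\pm$ and $\fb_\pm$. If $g\cdot t_\cB=t_{\cB'}$, then $g\fn_\pm\subseteq\fb_\pm$, and Lemma \ref{group}(i) gives $g=\chi\in B_+\cap B_-=H$. Now $\chi$ fixes $s$, and by \eqref{operator} it conjugates $\vartheta_+$ to $\vartheta'_+$. Hence $\cB=\cB'$ and $\chi(\alpha_i)=\chi(\alpha_{\tau i})$ for $i\in\Gamma_1$. Conversely, every such $\chi$ fixes $t_\cB$.

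\textit{Step 5. Arbitrary $J$.} By \eqref{tB}, $t_\cB\in\Lambda^2\fp_J^+$ if and only if $\Gamma_1\subseteq J$. Let $t=g\cdot t_\cB$ lie in $\Lambda^2\fp_J^+$. Then $g\fn_+\subseteq\im R_t\subseteq\fp_J^+$, so $g\in P_J$ by Lemma \ref{group}(i). It follows that $t_\cB\in\Lambda^2\fp_J^+$.
\end{proof}

The next two sections involve tensors which satisfy the twist equation only up to central terms. The following result reduces them to genuine twists.

\begin{prop}\label{lift}
Let $t\in\Lambda^2\fg$.

\textup{(i)} If $\Theta_t(\fg',\fg')=0$, then $t$ is a classical twist.

\textup{(ii)} If $\Theta_t(\fg',\fg')\subseteq\fc$, then $t+\fc\wedge\fg$ contains a classical twist.
\end{prop}
\begin{proof}
Put $M=\{\hat x:x\in\fg'\}+\fc\times\fc$. Since $Q(\hat x,(a,a))=(x,a)$, we have
\[M^\perp=\{\hat x+(a,a):x\in\fg,\ a\in\fc\}\cap(\fg'\times\fg').\]
In such an element $x$ is the difference of the two components, so $x\in\fg'$. Thus $M^\perp\subseteq M$. In both cases \eqref{bracket} gives $[M,M]\subseteq M^\perp$. By Lemma \ref{goursat}, $V=[M,M]$ is conjugate to some $V_\vartheta$. By \eqref{sandwich}, every Lagrangian subspace containing $V$ is a subalgebra.

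In case (i), \eqref{bracket} shows that $V\subseteq W_t$, and we are done.

In case (ii), note that $V$ meets $\fc\times\fc$ trivially, because $V_\vartheta$ does. Hence
\[V=\{\hat x+(Cx,Cx):x\in D\}\]
for a subspace $D\subseteq\fg'$ and a linear map $C:D\to\fc$. As $V\supseteq\fg_{\ge N}\times\fg_{\le-N}$ for large $N$, we have $\fg_n\subseteq D$ and $C\fg_n=0$ for large $|n|$. Extend $C$ to a linear map $\fg\to\fc$. Then $C-C^*$ is the operator of a tensor $t'\in\fc\wedge\fg$. Since $C^*$ kills $\fg'$, we get $V\subseteq W_{t+t'}$.
\end{proof}

\section{Classification of Lie bialgebra structures}

In this section $A$ is indecomposable and not of finite type, and it need not be symmetrizable. Then $\fg_n\ne0$ for all $n$. We use two facts from \cite[Proposition 1.7 and Lemma 1.5]{Kac}. Every ideal of $\fg$ lies in $\fc$ or contains $\fg'$. An element of $\fn_+$ commuting with all $f_i$ is zero.

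The smallest subspace which supports an invariant tensor is a finite-dimensional ideal. Hence
\begin{equation}\label{inv}
(\Lambda^n\fg)^\fg=\Lambda^n\fc .
\end{equation}
Let $\Phi$ be the space of linear maps $\fg\to\Lambda^2\fc$ which vanish on $\fg'$. Its elements are $1$-cocycles. If $A$ is not symmetrizable, the term $c\,\delta_0$ below is to be omitted.

\begin{thm}\label{H1}
Every $1$-cocycle $\delta:\fg\to\Lambda^2\fg$ has the form
\[\delta=c\,\delta_0+\partial t+\phi,\qquad c\in k,\quad t\in\Lambda^2\fg,\quad\phi\in\Phi .\]
Here $c$ and $\phi$ are unique, and $t$ is unique modulo $\Lambda^2\fc$.
\end{thm}
\begin{proof}
\textit{Step 1. Normalization.} A cocycle of $\fh$ with values in a weight space of nonzero weight is a coboundary. So after subtracting some $\partial t$ we may assume that $\delta(\fh)$ has weight zero. For $x\in\fg_\alpha$ and $h\in\fh$ we have
\[\alpha(h)\delta(x)=h\cdot\delta(x)-x\cdot\delta(h).\]
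The component of weight $\alpha$ gives $x\cdot\delta(h)=0$. It follows that $\delta(x)$ has weight $\alpha$, and that $\delta(\fh)\subseteq\Lambda^2\fc$ by \eqref{inv}.

The element $\delta(\alpha_i^\vee)=e_i\cdot\delta(f_i)-f_i\cdot\delta(e_i)$ is invariant and lies in $\fs_{\{i\}}\cdot\Lambda^2\fg$. It vanishes by complete reducibility under $\fs_{\{i\}}$. So after subtracting an element of $\Phi$ we may assume $\delta(\fh)=0$.

\textit{Step 2. Two splittings.} Put $\bar\fg=\fg/\fc$ and let $Y$ be its graded dual, with $Y_n=(\bar\fg_{-n})^*$. A submodule of $Y$ is graded, so it is determined by its annihilator, which is an ideal of $\bar\fg$. Therefore
\begin{equation}\label{gen}
\text{a submodule of $Y$ containing a nonzero vector of nonzero weight equals $Y$.}
\end{equation}
View the image $\bar\delta(x)\in\Lambda^2\bar\fg$ of $\delta(x)$ as an operator $Y\to\bar\fg$. It kills $Y_n$ for large $|n|$. The cocycle identity says that $E=Y\oplus\bar\fg$ is a $\fg$-module under
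\[x(\xi,b)=(x\xi,\,[x,b]+\bar\delta(x)\xi).\]
The Cartan subalgebra acts diagonally on $E$. Define
\[E^+=\{v\in E:\fg_{\ge m}v\subseteq Y\oplus0\text{ for some }m\}.\]

This is a submodule. Indeed, let $v=(\xi,b)\in E^+$ and $y\in\fg$, and let $x$ have sufficiently large height. Then $x(yv)=y(x\xi,0)+[x,y]v$. Both terms lie in $Y\oplus0$, because $\bar\delta(y)$ kills $x\xi$.

Choose $N$ such that all $\bar\delta(e_i)$ and $\bar\delta(f_i)$ kill $Y_n$ for $|n|\ge N$. Then $Y_{\ge N}\oplus0$ is stable under $\fn_+$, so it lies in $E^+$. By \eqref{gen}, $E^+$ projects onto $Y$.

The intersection $E^+\cap(0\oplus\bar\fg)$ is an ideal of $\bar\fg$. If it were nonzero, it would contain all $f_i$. Then $[\fg_{\ge m},f_i]=0$ for large $m$ and all $i$, which is impossible.

Thus $E^+=\{(\xi,-R_+\xi):\xi\in Y\}$ for a weight-preserving operator $R_+:Y\to\bar\fg$ which kills $Y_{\ge N}$. The invariance of $E^+$ means that $\bar\delta(x)=[x,R_+]$ for all $x$. Symmetrically, we obtain a weight-preserving $R_-$ which kills $Y_{\le-N}$ and satisfies $\bar\delta(x)=[x,R_-]$. The difference $K=R_--R_+$ is a homomorphism of $\fg$-modules.

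\textit{Step 3. The homomorphism $K$.} By \eqref{gen}, $Y$ is generated by any one of the lines $Y_{\alpha_i}$. So $\dim\mathrm{Hom}_\fg(Y,\bar\fg)\le1$. If $A$ is symmetrizable, the form identifies $Y$ with $\fg'$, and $K$ is $c$ times the natural map $\fg'\to\bar\fg$, for some $c\in k$.

For arbitrary $A$, write $K$ as an invariant infinite tensor
\[K=K_0+\sum_i(\kappa_i\,e_i\otimes f_i+\kappa_i'\,f_i\otimes e_i)+\cdots,\qquad K_0\in\bar\fh\otimes\bar\fh .\]
Invariance under $e_i$ and $e_j$ gives $\kappa_ia_{ij}=(\alpha_i\otimes\alpha_j)(K_0)=\kappa_j'a_{ji}$. Taking $i=j$ shows that $\kappa_i=\kappa_i'$. If $K\ne0$, then all $\kappa_i$ are nonzero, and they symmetrize $A$. So $K=0$ when $A$ is not symmetrizable.

In either case $R_-$ equals $K$ on $Y_{\ge N}$ and $0$ on $Y_{\le-N}$. Hence $R_-$ differs from the image of $c\,r_0$ by a finite tensor $\bar t$ of weight zero, and $\bar\delta=c\,\bar\delta_0+\partial\bar t$. We may replace $\bar t$ by its skew-symmetric part and lift it to a tensor $t\in\Lambda^2\fg$ of weight zero.

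\textit{Step 4. The central part.} After subtracting $c\,\delta_0+\partial t$, we are left with a weight-preserving cocycle $\delta:\fg\to\fc\wedge\fg$ vanishing on $\fh$. So $\delta(e_i)=e_i\wedge c_i$ and $\delta(f_i)=f_i\wedge c_i'$ with $c_i,c_i'\in\fc$. From $0=\delta(\alpha_i^\vee)=\alpha_i^\vee\wedge(c_i+c_i')$ we get $c_i'=-c_i$. Choose $h_j\in\fh$ with $\alpha_i(h_j)=\delta_{ij}$. Then $\delta=\partial\bigl(\sum_jc_j\wedge h_j\bigr)$.

\textit{Step 5. Uniqueness.} Suppose $c\,\delta_0+\partial t+\phi=0$. Then $c\,r_0+t$ defines a homomorphism $Y\to\bar\fg$ which kills $Y_n$ for $n\ll0$. It vanishes by \eqref{gen}, and its values on $Y_n$ for $n\gg0$ show that $c=0$. For $h\in\fh$, the element $h\cdot t=-\phi(h)$ has weight zero, so it is zero. Hence $\phi=0$, and $t\in\Lambda^2\fc$ by \eqref{inv}.
\end{proof}

Combining this with the results of Section 3, we obtain the full classification.

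\begin{thm}\label{all}
Let $A$ be indecomposable and not of finite type. The Lie bialgebra structures on $\fg(A)$ are exactly the following, and the two families are disjoint.

\textup{(a)} The maps $\partial t+\phi$, where $t\in\Lambda^2\fg$, $\phi\in\Phi$ and $\CYB(t)-\Alt(\phi\otimes\id)(t)\in\Lambda^3\fc$.

\textup{(b)} For symmetrizable $A$ only, the $G$-conjugates of $c\,(\delta_0+\partial t_\cB)+\phi$, where $c\in k^\times$, $\cB=(\Gamma_1,\Gamma_2,\tau,s)$ are Belavin--Drinfeld data, $\phi\in\Phi$ and $\Alt(\phi\otimes\id)(s)\in\Lambda^3\fc$.

In case \textup{(b)} the conjugacy class determines $c$, $\phi$ and $(\Gamma_1,\Gamma_2,\tau)$, and it determines $s$ exactly up to $\Lambda^2\fc$.
\end{thm}
\begin{proof}
By Theorem \ref{H1} we have to decide when $c\,\delta_0+\phi+\partial t$ satisfies the co-Jacobi identity. The cocycle $c\,\delta_0+\phi$ does, since $\delta_0$ and $\phi$ vanish on $\fc$ and $\phi$ vanishes on $\fg'$.

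If $\delta$ is a Lie cobracket, then $\delta+\partial t$ is one if and only if the left-hand side of \eqref{twist} is invariant \cite[Proposition 2.3]{AB}. By \eqref{inv}, our condition is therefore
\[\CYB(t)-c\Alt(\delta_0\otimes\id)(t)-\Alt(\phi\otimes\id)(t)\in\Lambda^3\fc .\]
For $c=0$ this is (a). For $c\ne0$, replace $t$ by $ct$. The condition becomes
\begin{equation}\label{cojacobi}
c\,\bigl(\CYB(t)-\Alt(\delta_0\otimes\id)(t)\bigr)-\Alt(\phi\otimes\id)(t)\in\Lambda^3\fc .
\end{equation}

If \eqref{cojacobi} holds, then the tensor in \eqref{theta} lies in $\Lambda^2\fc\wedge\fg$. Hence $\Theta_t(\fg',\fg')=0$, and $t$ is a classical twist by Proposition \ref{lift}(i). The group $G$ fixes $\phi$, so by Theorem \ref{main} we may assume $t=t_\cB$. For $t=t_\cB$, condition \eqref{cojacobi} reads $\Alt(\phi\otimes\id)(s)\in\Lambda^3\fc$, because $\phi$ kills the root vectors.

Adding an element of $\Lambda^2\fc$ to $s$ preserves \eqref{cartan} and does not change the cobracket. The remaining claims now follow from the uniqueness statements in Theorems \ref{H1} and \ref{main}.
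\end{proof}

\begin{rem}
In case (a) the image of $t$ in $\Lambda^2(\fg/\fc)$ solves the CYBE, so Theorem \ref{intro}(ii) follows. If $A$ has corank at most one, then $\Phi=0$ and $\Lambda^3\fc=0$. Family (a) then consists of the triangular structures, which correspond to the finite-dimensional quasi-Frobenius subalgebras of $\fg$.
\end{rem}

\begin{rem}
Take $A=\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$ with $ab\ge5$. If $a\ne b$, the non-triangular structures are, up to $G$ and scalars, the cobrackets $\delta_0+\partial s$ with $s$ in the line $\Lambda^2\fh$. If $a=b$, there are exactly two more, given by $\tau(1)=2$ and by $\tau(2)=1$.
\end{rem}

\section{Quasi-trigonometric solutions and quantization}

Let $\mathring\fg$ be a split simple Lie algebra over $k$, with Cartan subalgebra $\mathring\fh$, and let $\fg$ be its untwisted affinization. Put $I=\{0,\dots,l\}$ and $J=I\setminus\{0\}$, and let $\eta=\sum m_i\alpha_i$ be the null root, with $m_0=1$. Then $L=\fg'/\fc=\mathring\fg[u,u^{-1}]$, and the image of $\fp_J^+\cap\fg'$ in $L$ is $\mathring\fg[u]$. Bars denote images in $L$. If $\Omega$ is the Casimir tensor of $\mathring\fg$ and $\Omega_0$ its Cartan part, then summing a geometric series gives
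\[-\bar r_0=\frac{v\Omega}{u-v}+\sum_{\beta>0}y_\beta\otimes x_\beta+\frac12\Omega_0 ,\]
where $\beta$ runs over the positive roots of $\mathring\fg$.

Following \cite{KPSST}, a \textit{quasi-trigonometric solution} is a solution of the CYBE of the form $X(u,v)=v\Omega/(u-v)+p(u,v)$, with $p$ polynomial and $X(u,v)=-X^{21}(v,u)$. Equivalently, $X=-(\bar r_0+t)$ for a classical twist $t\in\Lambda^2(\mathring\fg[u])$. A \textit{gauge transformation} is a $k[u]$-linear automorphism $\sigma$ of $\mathring\fg[u]$. We call it \textit{inner} if $\sigma(0)$ lies in the adjoint group of $\mathring\fg$. Every gauge transformation is the product of an inner one and a diagram automorphism of $\mathring\fg$.

By \textit{reduced data} $\cB$ we mean a Belavin--Drinfeld triple with $0\notin\Gamma_1$, together with $s\in\Lambda^2\mathring\fh$ satisfying \eqref{cartan} for the $\bar\alpha_i$. Formula \eqref{tB} then defines $t_\cB\in\Lambda^2(\mathring\fg[u])$, and we put $X_\cB=-(\bar r_0+t_\cB)$. The relation $i\sim\tau i$ divides $I$ into strings. Let $d(\tau)$ be the greatest common divisor of the numbers $\sum_{i\in C}m_i$, where $C$ runs over the strings.

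\begin{cor}\label{quasi}
Up to inner gauge transformations, the quasi-trigonometric solutions over $k$ are the functions $X_\cB(\lambda u,\lambda v)$, where $\cB$ are reduced data and $\lambda\in k^\times$. Two of them are equivalent if and only if their data coincide and their parameters $\lambda$ agree modulo $(k^\times)^{d(\tau)}$.
\end{cor}
\begin{proof}
The proofs of \eqref{sandwich} and Lemma \ref{normal} apply in $L\times L$. So each $X_\cB$ is a solution.

Let $X=-(\bar r_0+t)$ be a solution, and lift $t$ to $t_1\in\Lambda^2(\fp_J^+\cap\fg')$. Then $\Theta_{t_1}(\fg',\fg')\subseteq\fc$. By Proposition \ref{lift}(ii) and Theorem \ref{main}, the set $t_1+\fc\wedge\fg$ contains a twist $t_2=g\cdot t_{\cB_1}$. On $\fg'$ the operators $R_{t_1}$ and $R_{t_2}$ agree modulo $\fc$. Hence
\[g\fn_+\subseteq R_{t_2}\fg'\subseteq R_{t_1}\fg'+\fc\subseteq\fp_J^+ ,\]
so $g\in P_J$.

The operator $g^{-1}R_{t_2}g$ of $\cB_1$ preserves $\fg'$ and $\fc$. It induces an operator on $L$ which is the identity on $\bar\fu_J^+$. So $0\notin\Gamma_1$, and the induced operator is that of $-X_\cB$ for some reduced data $\cB$.

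The root subgroups in $P_J$ act on $L$ by inner gauge transformations. An element $\chi\in H$ acts by a constant inner automorphism composed with the substitution $u\mapsto\chi(\eta)u$. Therefore $X$ is equivalent to some $X_\cB(\lambda u,\lambda v)$.

Now let an inner gauge transformation $\sigma$, composed with $u\mapsto\lambda u$, carry $X_\cB$ to $X_{\cB'}$. It matches the subalgebras $\fo^\pm\subseteq L$ attached to the two operators as in the proof of Theorem \ref{main}. These are coisotropic and lie between $\bar\fn_\pm$ and $\bar\fb_\pm$. By the last paragraph of the proof of Lemma \ref{goursat}, their derived algebras are $\bar\fn_\pm$. So $\sigma$ preserves $\bar\fn_\pm$, and hence also $\mathring\fh=(\bar\fn_++\bar\fn_-)^\perp$.

It follows that $\sigma$ maps root vectors of $\mathring\fg$ to root vectors multiplied by units of $k[u]$. Thus $\sigma$ is constant. Being inner, it lies in the torus. The composite map is therefore an element $\chi\in H$ with $\chi(\eta)=\lambda$. As in Step 4 of the proof of Theorem \ref{main}, it carries $X_\cB$ to $X_{\cB'}$ if and only if $\cB=\cB'$ and $i\mapsto\chi(\alpha_i)$ is constant on strings. For such $\chi$ the values $\chi(\eta)$ are exactly the $d(\tau)$-th powers.
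\end{proof}

For $k=\mathbb C$ the parameter $\lambda$ can be removed, and we recover the classification of \cite{PS,AM}. As an example we consider $o(5)$.

\begin{cor}
Let $\mathring\fg$ be the split form of $o(5)$. The gauge classes of quasi-trigonometric solutions which contain no solution with constant polynomial part are in bijection with $k^\times/(k^\times)^2$. In particular there is one such class over $\mathbb C$, and there are two over $\mathbb R$.
\end{cor}
\begin{proof}
All gauge transformations are inner. We have $\eta=\alpha_0+2\alpha_1+\alpha_2$, and $\alpha_1$ is the only short simple root. So the only triple with $\emptyset\ne\Gamma_1\subseteq\{1,2\}$ is $\tau(2)=0$. For this triple \eqref{cartan} has a unique solution in $\Lambda^2\mathring\fh$, and $d(\tau)=2$.

The empty triple gives solutions with constant polynomial part. Conversely, by Theorem \ref{main} applied to $\mathring\fg$, a solution with constant polynomial part is equivalent to some $X_\cB$ with $\Gamma_2\subseteq\{1,2\}$. The claim now follows from Corollary \ref{quasi}.
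\end{proof}

The two complex solutions listed for $o(5)$ in \cite{PS} come from this one triple, placed in two different maximal orders. They should be counted as a single class.

\begin{rem}
The quantization scheme of \cite{PS} extends to the present setting. Let $k=\mathbb C$. The Etingof--Kazhdan quantization of $(\fg,\delta_0)$ is the Drinfeld--Jimbo algebra $U_\hbar(\fg)$ for every symmetrizable $A$ \cite{EK}, and classical twists lift to quantum twists \cite{H,EH}. Hence every structure of Theorem \ref{all}(b) with $\phi=0$ is, up to conjugation and rescaling of $\hbar$, the classical limit of $U_\hbar(\fg)$ with a twisted comultiplication.
\end{rem}

\end{document}
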